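# A short proof of the Brumberg–Leiterer theorem on concave ends

Claude

*Autonomous unpublished manuscript*

**Abstract.** Brumberg and Leiterer proved that a 1-corona of dimension $n\ge2$ with Hausdorff first cohomology embeds in $\mathbb C^{2n+1}$, and that its concave end can be compactified. We obtain all the holomorphic functions needed from one contraction inequality, which comes from Hörmander's estimate in coordinate charts and a partition of unity. The cohomological hypothesis is used once, through the open mapping theorem.

## 1. Introduction

A *1-corona* is a complex manifold $X$ with a smooth strictly plurisubharmonic function $\rho:X\to(a,b)$, where $-\infty\le a<b\le\infty$, such that $\{\alpha\le\rho\le\beta\}$ is compact whenever $a<\alpha<\beta<b$. We say that $H^1(X)$ is *Hausdorff* if $\bar\partial C^\infty(X)$ is closed in the Fréchet space $C^\infty_{0,1}(X)$.

**Theorem** (Brumberg–Leiterer [BL, Theorem 1.2]). *Let $\rho:X\to(a,b)$ be a 1-corona of dimension $n\ge2$ such that $H^1(X)$ is Hausdorff. Then:*

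1. *$X$ can be embedded in $\mathbb C^{2n+1}$.*
2. *The concave end of $X$ can be compactified: $X$ is an open subset of a complex space $\widehat X$ in which $(\widehat X\setminus X)\cup\{\rho\le s\}$ is compact for every $s\in(a,b)$.*

The embedding constructed in [BL] is an injective holomorphic immersion, and we use the word in that sense. The final remark shows that it can also be chosen to be a homeomorphism onto its image.

### Previous results

For $n\ge3$ the concave end can always be compactified, by Rossi [R] and Andreotti–Siu [AS]. For $n=2$ there are counterexamples, due to these authors and Grauert. Marinescu–Dinh [MD] proved compactification for $n=2$ when $a=-\infty$. Precursors of the Theorem are in Henkin–Leiterer [HeL, §23] and in Brumberg's thesis [Br], which uses boundary estimates for $\bar\partial$. Vâjâitu [V] extended the criterion to 0-normal complex spaces; we consider only manifolds.

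The simplest proof of the Theorem known to me is that of [BL]. It constructs holomorphic functions in three stages.

- The Hausdorff property is transferred to all sublevel sets $\{\rho<t\}$. This uses two duality theorems, of Laufer and of Laurent-Thiébaut–Leiterer, and a vanishing theorem from Andreotti–Grauert theory.
- A Runge theorem for these sets is proved by Grauert's bump method. This uses local polynomial approximation and a maximum principle obtained with Morse's lemma.
- Local peak functions are corrected on a sublevel set and then approximated globally.

Compactification is then referred to the Harvey–Lawson theorem [HaL].

### What is new

The new contribution is the proof in Section 2. It replaces all three stages by an inequality
$$m(t-1)\le\tfrac12\,m(t)\qquad(t\text{ large}),$$
where $m(t)$ is the infimum of the norms of $\bar\partial g$ in a weighted $L^2$ space, over smooth functions $g$ with prescribed jets. The weight depends on $t$ in such a way that $m$ is obviously bounded, so the inequality forces $m=0$. No duality, Andreotti–Grauert theory, bumping, Runge theorem or Morse theory is needed.

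Sections 3 and 4 deduce the Theorem by classical arguments. They write out the two steps that [BL] handles by citation.

### Results used

Apart from standard facts (the open mapping and Baire theorems, and basic properties of analytic sets and their normalization), the proof uses two classical theorems about Euclidean space.

**(H) Hörmander's estimate** [H1, Theorem 2.2.1′]. Let $D\subset\mathbb C^n$ be open and pseudoconvex, let $\tau>0$, and let $\varphi-\tau|z|^2$ be plurisubharmonic on $D$. For every $\bar\partial$-closed $(0,1)$-form $\alpha$ with $\int_D|\alpha|^2e^{-\varphi}<\infty$, there is a function $u$ with $\bar\partial u=\alpha$ and
$$\int_D|u|^2e^{-\varphi}\le\frac2\tau\int_D|\alpha|^2e^{-\varphi}.$$

**(E) Hartogs extension of analytic sets** (going back to Rothstein; see [GR, Theorem VII.D.6], used in this form in [MD, §3]). Let $|w|$ be the maximum norm on $\mathbb C^N$, and put $Q_r=\{r<|w|<1\}$. Let $M$ be a closed complex submanifold of $Q_{1/2}$ of pure dimension at least $2$. Then there are $r\in[\frac12,1)$ and an analytic subset $A$ of $\{|w|<1\}$ with $A\cap Q_r=M\cap Q_r$.

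Statement (E) is used only in Section 4, in place of the Harvey–Lawson theorem.

## 2. Construction of holomorphic functions

From now on $X$ is as in the Theorem.

**Proposition.** *Let $a<c<b$, let $S\subset\{\rho>c\}$ be a nonempty finite set, and let $f$ be holomorphic near $S$. Then there are $h_\nu\in\mathcal O(X)$ such that*
$$h_\nu\to f\ \text{ and }\ dh_\nu\to df\ \text{ at each point of }S,\qquad h_\nu\to0\ \text{ uniformly on }\{\rho=c\}.$$

### Set-up

After an increasing affine change of $\rho$, we may assume that $c=-3$ and $\rho>0$ on $S$. After multiplying $f$ by a cutoff function, we may assume that $f$ is smooth on $X$, holomorphic near $S$, and compactly supported in $\{\rho>0\}$.

Fix a Hermitian metric on $X$. Fix also a real function $\psi$ that is smooth off $S$ and, near each point of $S$, equals $(n+1)\log|z|^2$ in coordinates centred at that point. (This is the Hörmander–Bombieri device for preserving jets [Bo].) For a function or form $\alpha$ on an open set $D\subset X$, put
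$$\|\alpha\|_{t,D}^2=\int_D|\alpha|^2e^{-2t\rho-\psi}\,dV.$$
Since $\bar\partial f$ has compact support in $\{\rho>0\}\setminus S$,
$$\|\bar\partial f\|_{t,X}\le\|\bar\partial f\|_{0,X}<\infty\qquad(t\ge0).\tag{1}$$

Choose a locally finite cover of $X$ by coordinate balls $B_j$, each relatively compact in its chart, such that $\rho$ oscillates by less than $1$ on each $B_j$. Choose a partition of unity $\chi_j\in C_c^\infty(B_j)$ with $\chi_j\ge0$.

**Local solutions.** *For each $j$ there are constants $t_j,C_j>0$ with the following property. Let $D$ be $B_j$ or a set $B_j\cap\{\rho<\beta\}$. If $t\ge t_j$, $g\in C^\infty(D)$ and $\|\bar\partial g\|_{t,D}<\infty$, then there is $u\in C^\infty(D)$ with*
$$\bar\partial u=\bar\partial g,\qquad \|u\|_{t,D}\le \frac{C_j}{\sqrt t}\,\|\bar\partial g\|_{t,D},\qquad u=0\text{ and }du=0\text{ on }S\cap D.\tag{2}$$

To see this, let $z$ be the coordinates of $B_j$. Choose $\varepsilon_j>0$ so that $\rho-\varepsilon_j|z|^2$ is plurisubharmonic on $B_j$. Choose $t_j$ so that $t_j\rho+\psi$ is plurisubharmonic on $B_j$; this is possible because $\psi$ is plurisubharmonic near $S$ and smooth elsewhere. The set $D$ is pseudoconvex, and on $B_j$ our metric is comparable to the Euclidean one. So (H), with $\varphi=2t\rho+\psi$ and $\tau=\varepsilon_jt$, gives a solution $u$ with the stated bound. It is smooth because $u-g$ is holomorphic. Its 1-jet vanishes at each point of $S\cap D$, because $|u|^2|z|^{-2n-2}$ is locally integrable in coordinates centred there.

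Call a smooth function *admissible* if it vanishes on $\{\rho\le-2\}$ and has the same 1-jet as $f$ at each point of $S$. In particular, $f$ is admissible.

### Step 1: the contraction

Fix $\beta$ with $\max_S\rho<\beta<b$. Put $Y=\{\rho<\beta\}$ and
$$m(t)=\inf\big\{\|\bar\partial g\|_{t,Y}\ :\ g\in C^\infty(Y)\text{ admissible}\big\}.$$
We claim that $m(0)=0$.

Let $J$ be the finite set of indices $j$ for which $B_j$ meets the compact set $\{-1\le\rho\le\beta\}$, and let $\chi=\sum_{j\in J}\chi_j$. Then $0\le\chi\le1$, and $\chi=1$ on that compact set. Moreover $B_j\subset\{\rho>-2\}$ for $j\in J$.

Let $t\ge\max_{j\in J}t_j$, and let $g$ be admissible with $\|\bar\partial g\|_{t,Y}<\infty$. For $j\in J$, let $u_j$ be a solution (2) on $B_j\cap Y$. Then
$$g'=g-\sum_{j\in J}\chi_ju_j$$
is again admissible, and
$$\bar\partial g'=(1-\chi)\,\bar\partial g-\sum_{j\in J}u_j\,\bar\partial\chi_j .$$
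We measure $\bar\partial g'$ with the parameter $t-1$ instead of $t$, using $\|\alpha\|_{t-1,Y}=\|e^\rho\alpha\|_{t,Y}$. On $Y$ we have $e^\rho(1-\chi)\le e^{-1}$ and $e^\rho\le e^\beta$. Hence (2) gives
$$\|\bar\partial g'\|_{t-1,Y}\le\Big(\frac1e+\frac C{\sqrt t}\Big)\|\bar\partial g\|_{t,Y},\qquad C=e^\beta\sum_{j\in J}C_j\sup|\bar\partial\chi_j| .$$
The constant $C$ does not depend on $t$ or $g$. So there is $T>0$ such that
$$m(t-1)\le\tfrac12\,m(t)\qquad(t\ge T).$$
Together with (1), this gives, for every positive integer $k$,
$$m(T)\le2^{-k}m(T+k)\le2^{-k}\|\bar\partial f\|_{0,X}.$$
Thus $m(T)=0$, and $m(0)\le e^{T\beta}m(T)=0$, as claimed.

### Step 2: the open mapping theorem

Choose $\max_S\rho<\beta_0<\beta_1<\cdots$ tending to $b$. For each $\nu\ge1$, Step 1 gives an admissible function $g$ on $\{\rho<\beta_\nu\}$ with $\|\bar\partial g\|_{0,\{\rho<\beta_\nu\}}<1/\nu$. Cut it off between the levels $\beta_{\nu-1}$ and $\beta_\nu$. This yields admissible functions $g_\nu\in C^\infty(X)$ such that, for each fixed $j$, the norms $\|\bar\partial g_\nu\|_{t_j,B_j}$ are finite and tend to $0$.

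One more patching turns this into $C^\infty$ convergence. Let $u_{j\nu}$ be a solution (2) for $g_\nu$ on $B_j$, with $t=t_j$. Then $u_{j\nu}\to0$ in $L^2(B_j)$ as $\nu\to\infty$. The function
$$g'_\nu=g_\nu-\sum_j\chi_ju_{j\nu},$$
where the sum now runs over all $j$, has the same 1-jets as $f$ on $S$. Since $\sum_j\chi_j=1$, on each $B_i$ we have
$$\bar\partial g'_\nu=\sum_j(u_{i\nu}-u_{j\nu})\,\bar\partial\chi_j .$$
The differences $u_{i\nu}-u_{j\nu}$ are holomorphic on $B_i\cap B_j$ and tend to $0$ in $L^2$. They therefore tend to $0$ locally uniformly with all derivatives. Hence $\bar\partial g'_\nu\to0$ in $C^\infty_{0,1}(X)$.

We now use the hypothesis that $H^1(X)$ is Hausdorff. It makes $\bar\partial:C^\infty(X)\to\bar\partial C^\infty(X)$ a continuous surjection of Fréchet spaces, hence an open map. So there are $v_\nu\to0$ in $C^\infty(X)$ with $\bar\partial v_\nu=\bar\partial g'_\nu$.

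The functions $h_\nu=g'_\nu-v_\nu$ are holomorphic, and their 1-jets on $S$ tend to those of $f$. On $\{\rho<-2\}$ we have $g_\nu=0$, so there $h_\nu\to0$ in $L^2_{\rm loc}$. Hence $h_\nu\to0$ uniformly on the compact set $\{\rho=-3\}$. This proves the Proposition. ∎

## 3. The embedding

This is the usual general position argument; compare [H2, §5.3].

Let $\Sigma$ be the disjoint union of $X\times X$ minus the diagonal and $T^{1,0}X$ minus the zero section. It is a complex manifold of dimension $2n$. For a holomorphic function or map $h$ on $X$, define $\delta h$ on $\Sigma$ by
$$\delta h(x,y)=h(x)-h(y),\qquad \delta h(v)=dh(v).$$
Then $\delta h$ is holomorphic, and a holomorphic map $G$ is an embedding exactly when $\delta G$ has no zero.

By the Proposition, applied to sets $S$ of one or two points, each point of $\Sigma$ has a compact neighbourhood $L$ on which $\delta h$ has no zero, for some $h\in\mathcal O(X)$. The set
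$$U_L=\{G\in\mathcal O(X)^{2n+1}:\ \delta G\text{ has no zero on }L\}$$
is open. It is also dense. Indeed, for any $G$ and any $w\in\mathbb C^{2n+1}$, the map $G-hw$ lies in $U_L$ unless $w\in(\delta G/\delta h)(L)$, and this set has measure zero because $\dim\Sigma=2n$.

Countably many such sets $L$ cover $\Sigma$. By Baire's theorem, the corresponding sets $U_L$ have a common element. This proves part 1 of the Theorem. ∎

## 4. The compactification

We follow the gluing method of [R] and [AS]; see also [MD, §3]. We first record a form of the maximum principle.

**(M)** *If $Z$ is a nonempty closed analytic subset of $X$ without isolated points, then $\sup_Z\rho=b$.*

Otherwise $\rho|_Z$ would attain its maximum, by the corona property. This is impossible for a strictly plurisubharmonic function.

It follows that
$$h(\{\rho<c\})\subset h(\{\rho=c\})\qquad\text{for }h\in\mathcal O(X),\ a<c<b.\tag{3}$$
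Indeed, if $w\notin h(\{\rho=c\})$, then $\{h=w\}\cap\{\rho<c\}$ is a closed analytic subset of $X$. It has no isolated points since $n\ge2$, so it is empty by (M).

**Extending a shell.** Fix $a<c<d<b$. For each $p\in\{\rho=d\}$, the Proposition gives $h\in\mathcal O(X)$ with $|h(p)|>1$ and $|h|<\frac12$ on $\{\rho=c\}$. By compactness and (3), finitely many of these functions, together with a small multiple of the map from Section 3, form an embedding $F:X\to\mathbb C^N$ such that, in the maximum norm,
$$|F|<\tfrac12\ \text{ on }\{\rho\le c\},\qquad |F|>1\ \text{ on }\{\rho=d\}.$$
Consider the open set
$$W=\{\rho<d,\ |F|<1\}=\{\rho\le d,\ |F|<1\}.\tag{4}$$
For compact $L\subset Q_{1/2}$, the set $W\cap F^{-1}(L)=\{c\le\rho\le d\}\cap F^{-1}(L)$ is compact. So $F(W)\cap Q_{1/2}$ is a closed $n$-dimensional submanifold of $Q_{1/2}$. By (E), there are $r\in[\frac12,1)$ and an analytic subset $A$ of the unit polydisc with
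$$A\cap Q_r=F(W)\cap Q_r .$$
After discarding irreducible components that miss $Q_r$, we may assume that $A$ has pure dimension $n$.

Every connected component of $W$ meets $\{|F|>r\}$. Otherwise its closure would lie in $W$ by (4), so it would be open and closed in $X$, contrary to (M). The identity theorem now gives $F(W)\subset A$.

**Gluing.** Let $\pi:\widetilde A\to A$ be the normalization. For $x\in W$, the image under $F$ of the germ $(W,x)$ is a smooth irreducible component of the germ $(A,F(x))$. So $F|_W$ lifts to a locally biholomorphic map $\widetilde F:W\to\widetilde A$, which is injective because $F$ is. Let $\widehat X$ be obtained by gluing $X$ and $\widetilde A$ along the isomorphism of open sets $\widetilde F:W\to\widetilde F(W)$.

The space $\widehat X$ is Hausdorff because the graph of $\widetilde F$ is closed in $X\times\widetilde A$. To check this, suppose that $x_k\in W$, $x_k\to x$ and $\widetilde F(x_k)\to y$. Then $\rho(x)\le d$ and $|F(x)|=|\pi(y)|<1$. So $x\in W$ by (4), and $y=\widetilde F(x)$. Thus $\widehat X$ is a normal complex space containing $X$ as an open subset.

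Finally, $K=\{y\in\widetilde A:|\pi(y)|\le r\}$ is compact because $\pi$ is proper. It contains $\{\rho\le c\}$. It also contains $\widehat X\setminus X$, because $\pi$ is bijective over the manifold $A\cap Q_r\subset F(W)$. Hence, for $a<s<b$, the closed set
$$(\widehat X\setminus X)\cup\{\rho\le s\}=\widehat X\setminus\{\rho>s\}$$
lies in the compact set $K\cup\{c\le\rho\le s\}$. This proves part 2 of the Theorem. ∎

**Remark.** One can also obtain an embedding in $\mathbb C^{2n+1}$ that is a homeomorphism onto its image, using two theorems of Narasimhan on reduced complex spaces.

- A space is Stein if it has no compact analytic subset of positive dimension and has a continuous exhaustion that is strictly plurisubharmonic outside a compact set [N2].
- An $n$-dimensional Stein space has a proper injective holomorphic map to $\mathbb C^{2n+1}$ that is an immersion at all regular points [N1].

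The maps $F$ and $\pi$ glue to a holomorphic map $\widehat X\to\mathbb C^N$ with finite fibres, so $\widehat X$ has no compact analytic subset of positive dimension. Let $\lambda$ be a smooth convex function on $(a,b)$ that vanishes on $(a,d]$, has $\lambda'>0$ on $(d,b)$, and tends to $\infty$ at $b$. Then $\lambda\circ\rho$, extended by $0$ on $\widetilde A$, is an exhaustion as in the first statement. So $\widehat X$ is Stein, and the map given by the second statement restricts to the required embedding of $X$.
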